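\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fox H-kernels by Mellin inversion]{Fox H-kernels of the $\theta$-deformed Cauchy two-matrix model and Bures ensemble by Mellin inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester and Li showed that the $\theta$-deformed Cauchy--Laguerre two-matrix model is determinantal, that the $\theta$-deformed Bures ensemble is Pfaffian with a kernel assembled from the Cauchy kernels, and that these kernels and their hard edge limits are given by Fox H-functions. We give a short proof, for all $\theta>0$, all $N$ and all admissible Laguerre parameters. With the exponents left free, each partition function is a product, and the Mellin transform of a correlation function is a sum of ratios of such products. Up to one-variable factors, each ratio is a Cauchy determinant or a Schur Pfaffian. Mellin inversion therefore gives the structure of the point process and its kernel in one step. The proof needs no bi-orthogonal or skew-orthogonal polynomials, no theorem of Eynard--Mehta type, and no averages of characteristic polynomials.
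\end{abstract}
\maketitle

\section{Introduction}

The Cauchy two-matrix model of Bertola, Gekhtman and Szmigielski \cite{BGS09} describes two coupled species of positive eigenvalues. With Laguerre weights, and with a parameter $\theta>0$ inserted in the manner of Muttalib and Borodin \cite{Bo98,Mu95}, its probability density function (PDF) on $\mathbb R_+^N\times\mathbb R_+^N$ is proportional to
\begin{equation}\label{pdfC}
\det\Big[\frac1{x_j+y_k}\Big]_{j,k=1}^N\ \prod_{j<k}(x_k^\theta-x_j^\theta)(y_k^\theta-y_j^\theta)\prod_{j=1}^N x_j^ay_j^be^{-x_j-y_j}.
\end{equation}
Here $\mathbb R_+=(0,\infty)$, and integrability requires $a>-1$, $b>-1$ and $a+b>-1$. The correlation function $\rho_{r,s}$ is $N!^2/((N-r)!\,(N-s)!)$ times the marginal density of $x_1,\dots,x_r,y_1,\dots,y_s$. For $\theta=1$ it is a determinant whose kernel, and the hard edge limit of that kernel, were expressed through Meijer G-functions in \cite{BGS14}.

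The Bures ensemble comes from the Bures metric on density matrices. Its $\theta$-deformation has PDF on $\mathbb R_+^N$ proportional to
\begin{equation}\label{pdfB}
\prod_{j<k}\frac{x_k-x_j}{x_k+x_j}\,(x_k^\theta-x_j^\theta)\prod_{j=1}^N x_j^ae^{-x_j},\qquad a>-1,
\end{equation}
and $\rho_n$ denotes $N!/(N-n)!$ times the marginal density of $x_1,\dots,x_n$. For $\theta=1$, Forrester and Kieburg \cite{FK16} wrote $\rho_n$ as a Pfaffian in the kernels of \eqref{pdfC} with $b=a+1$. This relation is used to compute entanglement entropies, both for $\theta=1$ \cite{WHW26} and for general $\theta$ \cite{WW23}.

The case of general $\theta$ is due to Forrester and Li \cite{FL}. Their main result has two parts.
\begin{itemize}
\item[(A)] The correlations of \eqref{pdfC} are determinants. The four kernels are the Christoffel--Darboux kernel and its Cauchy transforms. They and their hard edge limits are given by integrals of products of two Fox H-functions \cite[Props.~2.10, 2.15, 2.17 and Cor.~2.11]{FL}.
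\item[(B)] The correlations of \eqref{pdfB} are Pfaffians. The entries are sums and differences of the kernels in (A) with $b=a+1$, and the same is true at the hard edge \cite[Props.~3.9, 3.10]{FL}.
\end{itemize}
For (A) they construct bi-orthogonal polynomials from the Jacobi polynomials, sum the Christoffel--Darboux kernel, apply a theorem of Rains \cite{Ra00} of Eynard--Mehta type, and compute the Cauchy transforms with incomplete gamma functions. For (B) they follow \cite{FK16}. Averaged ratios of characteristic polynomials are written as determinants and Pfaffians by the theorems of \cite{KG10a,KG10b}, the two families of averages are matched, and the correlations are extracted from their boundary values.

The purpose of this paper is to obtain (A) and (B) directly from the partition functions. Apart from Mellin inversion and standard facts about the gamma function, we use only the classical identities of Cauchy and Schur (see e.g.~\cite{IOTZ06}),
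\begin{gather}
\det\Big[\frac1{u_j+v_k}\Big]_{j,k=1}^n=\prod_{j=1}^n\frac1{u_j+v_j}\prod_{j<k}\frac{(u_j-u_k)(v_j-v_k)}{(u_j+v_k)(u_k+v_j)},\label{cauchy}\\
\Pf\big[\sigma(v_j,v_k)\big]_{j,k=1}^{2n}=\prod_{j<k}\sigma(v_j,v_k),\qquad \sigma(v,w):=\frac{w-v}{w+v}.\label{schur}
\end{gather}
They first show that the partition functions, with arbitrary complex exponents, are products. The Mellin transform of an $n$-point correlation is obtained by changing $n$ of the exponents. The same identities then turn the resulting ratio of products into an $n\times n$ determinant or a $2n\times2n$ Pfaffian.

The idea of finding correlations by shifting parameters in a partition function is not new. Br\'ezin and Hikami \cite{BH97} used it, with the Fourier transform and \eqref{cauchy}, for the Gaussian unitary ensemble with a source. In the form of Macdonald difference operators it was proposed for Schur measures by Borodin and Corwin \cite[Remark 2.2.15]{BC14}, carried out by Aggarwal \cite{Ag15}, and extended to the Pfaffian Schur process by Ghosal \cite{Gh19}. Double contour integrals of the same general shape as ours occur for the shifted Schur measure \cite{Ma05} and for bi-orthogonal ensembles of derivative type \cite{CZ26}. Our contribution is to show that this idea applies to \eqref{pdfC} and \eqref{pdfB}, where it replaces all the steps listed above.

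Part (A) is proved in Section \ref{sec:C} and part (B) in Section \ref{sec:B}. References to \cite{FL} are to the arXiv version of November 2018. A few formulas printed there need correction. We prove the corrected forms and record the differences in Remarks \ref{rem:C} and \ref{rem:B}. All vertical contours are oriented upwards.

\section{The $\theta$-deformed Cauchy two-matrix model}\label{sec:C}

For complex exponents $\mathbf a=(a_1,\dots,a_N)$ and $\mathbf b=(b_1,\dots,b_N)$, introduce the partition function
\begin{equation}\label{ZC}
Z^C(\mathbf a,\mathbf b)=\int_{\mathbb R_+^{2N}}\det\Big[\frac1{x_j+y_k}\Big]_{j,k=1}^N\prod_{j=1}^Nx_j^{a_j}y_j^{b_j}e^{-x_j-y_j}\,dx_j\,dy_j .
\end{equation}

\begin{lemma}\label{lem:ZC}
If all of $a_j$, $b_k$ and $a_j+b_k$ have real part greater than $-1$, then \eqref{ZC} converges absolutely and
\begin{equation}\label{ZCprod}
Z^C(\mathbf a,\mathbf b)=\prod_{j}\Gamma(a_j+1)\Gamma(b_j+1)\ \frac{\prod_{j<k}(a_k-a_j)(b_k-b_j)}{\prod_{j,k}(a_j+b_k+1)}.
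\end{equation}
\end{lemma}

\begin{proof}
The substitution $(x,y)=(\tau v,(1-\tau)v)$ separates the following integral into a beta integral and a gamma integral:
\begin{equation}\label{moment}
I_{jk}:=\int_{\mathbb R_+^2}\frac{x^{a_j}y^{b_k}e^{-x-y}}{x+y}\,dx\,dy=\frac{\Gamma(a_j+1)\Gamma(b_k+1)}{a_j+b_k+1}.
\end{equation}
Expanding the determinant in \eqref{ZC} gives $Z^C=\det[I_{jk}]$. Now apply \eqref{cauchy}.
\end{proof}

This is the calculation of \cite{BGS09,FL}, with the exponents left free.

\subsection{Correlation functions from the partition function}

Both models will be treated with the following two observations. Consider any integral of the form $Z(\mathbf c)=\int_{\mathbb R_+^M} w(x)\prod_jx_j^{c_j}\,dx$, and a tuple $J=(j_1,\dots,j_n)$ of distinct indices. Let $W_J(t_1,\dots,t_n)$ be the marginal of the integrand, obtained by setting $x_{j_\mu}=t_\mu$ and integrating out the other variables. Let $\mathbf c'$ be $\mathbf c$ with each $c_{j_\mu}$ replaced by a new value $c'_\mu$, and let $\mathbf c^{(\mu)}$ be $\mathbf c$ with only the $\mu$th replacement made.

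\begin{lemma}\label{lem:shift}
{\rm(i)} Let each $c'_\mu$ run over a vertical line. Suppose that $W_J$ is continuous, and that $Z(\mathbf c')$ converges absolutely and is integrable over these lines. Then
\begin{equation}\label{mellin}
W_J(t_1,\dots,t_n)=\int Z(\mathbf c')\prod_{\mu=1}^n t_\mu^{\,c_{j_\mu}-c'_\mu-1}\,\frac{dc'_\mu}{2\pi i}.
\end{equation}

{\rm(ii)} Suppose that $Z(\mathbf c)=\prod_jf_j(c_j)\prod_{j<k}g_{jk}(c_j,c_k)$. If no denominator below vanishes, then
\begin{equation}\label{ratio}
\frac{Z(\mathbf c')}{Z(\mathbf c)}=\prod_{\mu}\frac{Z(\mathbf c^{(\mu)})}{Z(\mathbf c)}\prod_{\mu<\nu}\chi_{\mu\nu},\qquad
\chi_{\mu\nu}=\frac{g(c_{j_\mu},c_{j_\nu})\,g(c'_\mu,c'_\nu)}{g(c'_\mu,c_{j_\nu})\,g(c_{j_\mu},c'_\nu)},
\end{equation}
where $g$ is the factor coupling the positions $j_\mu$ and $j_\nu$.
\end{lemma}

\begin{proof}
By Fubini's theorem $Z(\mathbf c')=\int W_J(t)\prod_\mu t_\mu^{\,c'_\mu-c_{j_\mu}}dt_\mu$, so (i) is Mellin inversion. In (ii), the first product accounts correctly for every factor of $Z$ that involves at most one replaced exponent, and $\chi_{\mu\nu}$ corrects the factor that involves two.
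\end{proof}

From now on
\[
a_j=a+\theta(j-1),\qquad b_j=b+\theta(j-1),\qquad 0<\epsilon<\min\{a+1,\ b+1,\ (a+b+1)/2\}.
\]
Put
\[
R(\xi)=\prod_{l=1}^N\frac{b_l+1+\xi}{a_l-\xi},\qquad A_j=\lim_{\xi\to a_j}(a_j-\xi)R(\xi),
\]
and define two complex measures, one discrete and one carried by a vertical line:
\[
m_0=\sum_{j=1}^N\frac{A_j}{\Gamma(a_j+1)}\,\delta_{a_j},\qquad
dm_1(\xi)=\Gamma(-\xi)R(\xi)\frac{d\xi}{2\pi i}\quad\text{on }\re\xi=-1-b+\epsilon .
\]
A star denotes the interchange of $a$ and $b$. Note that
\begin{equation}\label{RR}
R(\xi)\,R^*(-1-\xi)=1 .
\end{equation}
For $p,q\in\{0,1\}$ set
\begin{equation}\label{L}
L_{pq}(x,y)=\iint\frac{x^\xi y^\eta}{\xi+\eta+1}\,dm_p(\xi)\,dm_q^*(\eta).
\end{equation}
On the domain of integration $\re(\xi+\eta+1)$ is bounded away from zero. It is negative if $p=q=1$ and positive otherwise. Since the gamma function decays exponentially on vertical lines, the integrals converge absolutely.

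\begin{proposition}\label{prop:C}
The correlation functions of \eqref{pdfC} are
\begin{equation}\label{rhoC}
\rho_{r,s}(x_1,\dots,x_r;y_1,\dots,y_s)=\det\begin{bmatrix}[L_{01}(x_j,x_k)]_{r\times r}&[L_{00}(x_j,y_k)]_{r\times s}\\[2pt] [L_{11}(y_j,x_k)]_{s\times r}&[L_{10}(y_j,y_k)]_{s\times s}\end{bmatrix}.
\end{equation}
\end{proposition}

\begin{proof}
Write $n=r+s$, $(t_1,\dots,t_n)=(x_1,\dots,x_r,y_1,\dots,y_s)$ and $\mathbf c=(\mathbf a,\mathbf b)$. By the Vandermonde formula, \eqref{pdfC} is the sum of the integrand of \eqref{ZC} over all permutations of the $x$'s and of the $y$'s. Hence
\[
\rho_{r,s}=\sum_JW_J(t_1,\dots,t_n)\big/Z^C(\mathbf c),
\]
where $J$ runs over the ordered choices of $r$ distinct $x$-variables followed by $s$ distinct $y$-variables.

We name the old and new exponents as follows. For $\mu\le r$, an exponent $\xi_\mu\in\{a_j\}$ is replaced by $-1-\eta_\mu$, with $\eta_\mu$ on the line of $m_1^*$. For $\mu>r$, an exponent $\eta_\mu\in\{b_j\}$ is replaced by $-1-\xi_\mu$, with $\xi_\mu$ on the line of $m_1$. The new exponents have real parts $a-\epsilon$ and $b-\epsilon$, so Lemma \ref{lem:ZC} applies and shows that $Z^C(\mathbf c')$ decays exponentially. Each $W_J$ is continuous, as one sees by expanding the determinant and using dominated convergence. Thus \eqref{mellin} holds, and for every $\mu$ the power of $t_\mu$ in it is $t_\mu^{\xi_\mu+\eta_\mu}$.

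We now read off the factors in \eqref{ratio} from \eqref{ZCprod}. Replacing the single exponent $\xi=a_j$ by $-1-\eta$ multiplies $Z^C$ by
\[
\frac{\Gamma(-\eta)}{\Gamma(a_j+1)}\prod_{l\ne j}\frac{a_l+1+\eta}{a_l-a_j}\prod_{l}\frac{a_j+b_l+1}{b_l-\eta}
=\frac{A_j}{\Gamma(a_j+1)}\cdot\Gamma(-\eta)R^*(\eta)\cdot\frac1{\xi+\eta+1}.
\]
The first two factors on the right are the weights of $m_0$ and $m_1^*$. By symmetry, replacing $\eta=b_j$ by $-1-\xi$ gives the weights of $m_0^*$ and $m_1$, again times $1/(\xi+\eta+1)$. For $\mu<\nu\le r$ we have $g(c,d)=\pm(d-c)$, and for $\mu\le r<\nu$ we have $g(c,d)=1/(c+d+1)$. The corresponding values of $\chi_{\mu\nu}$ are
\[
\frac{(\xi_\nu-\xi_\mu)(\eta_\mu-\eta_\nu)}{(\xi_\nu+\eta_\mu+1)(-1-\eta_\nu-\xi_\mu)}
\qquad\text{and}\qquad
\frac{(\eta_\nu-\eta_\mu)(\xi_\mu-\xi_\nu)}{(\xi_\mu+\eta_\nu+1)(-1-\eta_\mu-\xi_\nu)} .
\]
The case $r<\mu<\nu$ is the first of these with $\xi$ and $\eta$ interchanged. In all three cases, therefore,
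\[
\chi_{\mu\nu}=\frac{(\xi_\mu-\xi_\nu)(\eta_\mu-\eta_\nu)}{(\xi_\mu+\eta_\nu+1)(\xi_\nu+\eta_\mu+1)} .
\]
Together with the factors $1/(\xi_\mu+\eta_\mu+1)$, these make up the right-hand side of \eqref{cauchy}. Consequently
\[
\rho_{r,s}=\int\det\bigg[\frac{t_\mu^{\xi_\mu}\,t_\nu^{\eta_\nu}}{\xi_\mu+\eta_\nu+1}\bigg]_{\mu,\nu=1}^n\ \prod_{\mu\le r}dm_0(\xi_\mu)\,dm_1^*(\eta_\mu)\prod_{\mu>r}dm_1(\xi_\mu)\,dm_0^*(\eta_\mu).
\]
The sum over $J$ has become the integration against $m_0$ and $m_0^*$. The indices need no longer be distinct, because a repetition gives two equal rows or two equal columns. Finally, $\xi_\mu$ occurs only in row $\mu$ and $\eta_\nu$ only in column $\nu$. The integrations can therefore be taken inside the determinant, which gives \eqref{rhoC}.
\end{proof}

\subsection{Fox H-functions and the hard edge limit}

Let $\beta=\alpha+1=(a+b+1)/\theta$, write $(u)_N=u(u+1)\cdots(u+N-1)$, and put
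\[
\phi_N(u)=\frac{(\beta-u)_N}{(u)_N}=\frac{\Gamma(u)\Gamma(\beta+N-u)}{\Gamma(N+u)\Gamma(\beta-u)},\qquad \phi_\infty(u)=\frac{\Gamma(u)}{\Gamma(\beta-u)}.
\]
For $N\le\infty$ and $z>0$ define
\[
G^{(0)}_{N,a}(z)=\sum_{l\ge0}\Res_{u=-l}\frac{\phi_N(u)\,z^{-u}}{\Gamma(a+1-\theta u)},\qquad
G^{(1)}_{N,a}(z)=\int_{\re u=c}\phi_N(u)\,\Gamma(\theta u-a)\,z^{-u}\frac{du}{2\pi i},
\]
where $c>\max(0,a)/\theta$ is arbitrary. Define $G^{(p)}_{N,b}$ likewise, with the same $\beta$. These are the functions $G^\theta_{N,a}$ and $\tilde G^\theta_{N,a}$ of \cite{FL}. By the Mellin--Barnes definition of the Fox H-function \cite{Fox61},
\begin{align*}
G^{(0)}_{N,a}(z)&=H^{1,1}_{2,3}\bigg[z\,\bigg|\,\begin{matrix}(-\alpha-N,1),\ (N,1)\\(0,1),\ (-\alpha,1),\ (-a,\theta)\end{matrix}\bigg],\\
G^{(1)}_{N,a}(z)&=H^{2,1}_{2,3}\bigg[z\,\bigg|\,\begin{matrix}(-\alpha-N,1),\ (N,1)\\(0,1),\ (-a,\theta),\ (-\alpha,1)\end{matrix}\bigg].
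\end{align*}
For $N=\infty$ they are $H^{1,0}_{0,3}$ and $H^{2,0}_{0,3}$ with the same lower parameters.

\begin{proposition}\label{prop:H}
For $p,q\in\{0,1\}$,
\begin{equation}\label{LH}
L_{pq}(x,y)=\theta x^ay^b\int_0^1t^\alpha\,G^{(p)}_{N,a}(tx^\theta)\,G^{(q)}_{N,b}(ty^\theta)\,dt-\frac{pq}{x+y}.
\end{equation}
\end{proposition}

\begin{proof}
Since $R(a-\theta u)=\phi_N(u)$, the substitution $\xi=a-\theta u$ gives
\[
F_p(x):=\int x^\xi\,dm_p(\xi)=\theta x^aG^{(p)}_{N,a}(x^\theta).
\]
After $t\mapsto t^\theta$, the first term on the right of \eqref{LH} is thus $\int_0^1F_p(tx)F_q^*(ty)\,dt$. If $pq=0$, the claim follows on inserting $1/(\xi+\eta+1)=\int_0^1t^{\xi+\eta}dt$ in \eqref{L}, as in \cite{BGS14,FL}.

If $p=q=1$, we have instead $1/(\xi+\eta+1)=-\int_1^\infty t^{\xi+\eta}dt$, so that
\begin{equation}\label{L11}
L_{11}(x,y)=-\int_1^\infty F_1(tx)F_1^*(ty)\,dt .
\end{equation}
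It remains to show that the same integral over $(0,\infty)$ equals $1/(x+y)$. The line defining $F_1^*$ can be placed anywhere in $\re\eta<\min(0,b)$. Throughout this half plane, therefore, $F_1^*(y)=O(y^{\re\eta})$ and $\int_0^\infty F_1^*(y)y^{-\eta-1}dy=\Gamma(-\eta)R^*(\eta)$, with absolute convergence. Place the line defining $F_1$ in the strip $-1-\min(0,b)<\re\xi<\min(0,a)$, which is not empty. By Fubini's theorem and \eqref{RR},
\[
\int_0^\infty F_1(tx)F_1^*(ty)\,dt=\int\Gamma(-\xi)\Gamma(1+\xi)\,x^\xi y^{-1-\xi}\frac{d\xi}{2\pi i}=\frac1{x+y}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:C}
Let $\lambda=N^{2/\theta}$, and let $L^\infty_{pq}$ be the right-hand side of \eqref{LH} with $N=\infty$. Then, locally uniformly on $\mathbb R_+^2$,
\[
\lim_{N\to\infty}\lambda^{-1}L_{pq}(x/\lambda,y/\lambda)=L^\infty_{pq}(x,y).
\]
Hence $\lambda^{-r-s}\rho_{r,s}(x_1/\lambda,\dots;y_1/\lambda,\dots)$ tends to \eqref{rhoC} with $L^\infty_{pq}$ in place of $L_{pq}$.
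\end{corollary}

\begin{proof}
We claim that, for $\max(0,a)/\theta<c<\beta$,
\begin{equation}\label{conv}
z^c\Big(N^{-\beta}G^{(p)}_{N,a}(z/N^2)-G^{(p)}_{\infty,a}(z)\Big)\to0\quad\text{uniformly for bounded }z>0 .
\end{equation}
For $p=0$, the residues give
\[
N^{-\beta}G^{(0)}_{N,a}\Big(\frac z{N^2}\Big)=\frac{\Gamma(N+\beta)}{N^\beta\,\Gamma(N)}\sum_{l\ge0}\frac{(-z)^l}{l!\,\Gamma(\beta+l)\Gamma(a+1+\theta l)}\prod_{k=0}^{l-1}\frac{(N+\beta+k)(N-1-k)}{N^2}.
\]
The prefactor and the product tend to $1$, and the product lies in $[0,(2+\beta)^l]$. So \eqref{conv} follows by dominated convergence.

For $p=1$ we have $N^{2u-\beta}\phi_N(u)\to\phi_\infty(u)$, and we need a bound on the line $\re u=c$. Fix an integer $d\ge\beta$ and write
\[
\phi_N(u)=(\beta-u)_d\cdot\frac1{(\beta+N-u)_d}\prod_{l=0}^{N-1}\frac{\beta+d+l-u}{l+u}.
\]
Since $\beta+d-c\ge c$, every factor other than $(\beta-u)_d$ has its greatest modulus at $u=c$. Therefore
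\[
|N^{2u-\beta}\phi_N(u)|\le\frac{|(\beta-u)_d|}{(\beta-c)_d}\,N^{2c-\beta}\phi_N(c)\le C(1+|u|)^d
\]
with $C$ independent of $N$. As $\Gamma(\theta u-a)$ decays exponentially, dominated convergence again gives \eqref{conv}.

The function $z^cG^{(p)}_{\infty,a}(z)$ is bounded for bounded $z$, and the same statements hold for $b$ with an exponent $c^*$. Because $\max(0,a)+\max(0,b)<a+b+1$, we can take $c+c^*<\beta$, which makes $t^{\alpha-c-c^*}$ integrable on $(0,1)$. Since $\lambda^{-1-a-b}=N^{-2\beta}$, we may pass to the limit under the integral in \eqref{LH}. The term $pq/(x+y)$ is unchanged by the scaling.
\end{proof}

\subsection{Relation to the Christoffel--Darboux kernel}

The correlations of \eqref{pdfC} are now known. To complete (A), we check that our kernels agree with those of \cite{FL} entry by entry. The Christoffel--Darboux kernel is the sum of the products of the first $N$ bi-orthonormal polynomials. Equivalently, with $I$ the matrix \eqref{moment},
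\[
K_{00}(x,y)=\sum_{j,k=1}^N(I^{-1})_{kj}\,x^{\theta(j-1)}y^{\theta(k-1)} .
\]
The other three kernels of \cite{FL} are
\begin{gather*}
K_{01}(x,y)=\int_0^\infty\frac{K_{00}(x,v)}{v+y}\,v^be^{-v}dv,\qquad K_{10}(x,y)=\int_0^\infty\frac{K_{00}(u,y)}{x+u}\,u^ae^{-u}du,\\
K_{11}(x,y)=\int_0^\infty\frac{K_{10}(x,v)}{v+y}\,v^be^{-v}dv-\frac1{x+y}.
\end{gather*}

\begin{proposition}\label{prop:CD}
With all kernels evaluated at $(x,y)$,
\[
L_{00}=x^ay^bK_{00},\qquad L_{01}=x^ae^{-y}K_{01},\qquad L_{10}=e^{-x}y^bK_{10},\qquad L_{11}=e^{-x-y}K_{11}.
\]
\end{proposition}

\begin{proof}
Partial fractions in $\eta$, together with \eqref{RR}, give
\begin{equation}\label{pf}
\frac{R^*(\eta)}{\xi+\eta+1}=\sum_{k=1}^N\frac{A_k^*}{(\xi+b_k+1)(b_k-\eta)}+\frac{1/R(\xi)}{\xi+\eta+1}.
\end{equation}
At $\xi=a_j$ the last term vanishes. Letting $\eta\to-1-a_l$ then yields
\[
\sum_{k=1}^N\frac{1}{a_l+b_k+1}\cdot\frac{A_jA_k^*}{a_j+b_k+1}=\delta_{jl}.
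\]
This identifies $I^{-1}$ and proves the first formula. (Inversion of a Cauchy matrix is also how Borodin \cite{Bo98} found his kernels.)

Next let $E(x,y)=e^{-x-y}/(x+y)$. Mellin inversion of \eqref{moment} in the first exponent shows that, on the line of $m_1^*$,
\[
\int\frac{\Gamma(-\eta)\,y^\eta}{b_k-\eta}\frac{d\eta}{2\pi i}=\int_0^\infty\frac{v^{b_k}}{\Gamma(b_k+1)}E(v,y)\,dv .
\]
Integrate \eqref{pf} against $x^\xi\,dm_p(\xi)\,\Gamma(-\eta)y^\eta\,d\eta/(2\pi i)$. For $p=0$ the last term contributes nothing. For $p=1$ it contributes \eqref{L11} with $R=R^*=1$, that is, $-\int_1^\infty e^{-tx}e^{-ty}dt=-E(x,y)$. Thus
\[
L_{p1}(x,y)=\int_0^\infty L_{p0}(x,v)E(v,y)\,dv-p\,E(x,y).
\]
The case $p=0$ is the second formula, and the third follows from it by interchanging $a$ and $b$. The case $p=1$ is then the fourth.
\end{proof}

\begin{remark}\label{rem:C}
Proposition \ref{prop:H} and Corollary \ref{cor:C} now give the Fox H-forms of $K_{00},K_{01},K_{10},K_{11}$ and their hard edge limits, with scale factors $\lambda^{-a-b-1}$, $\lambda^{-a-1}$, $\lambda^{-b-1}$, $\lambda^{-1}$ respectively. The first three agree with \cite{FL}. In the formula for $K_{11}$ in \cite[Prop.~2.17]{FL}, the factor $e^{x+y}$ should also multiply $1/(x+y)$, as it does for $\theta=1$ in \cite[\S2.3]{FK16}. In the hard edge limit this term carries no power of $N$. Also, the series for $G^\theta_{\infty,a}(z)$ in \cite[Cor.~2.11]{FL} should be in powers of $-z$.
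\end{remark}

\section{The $\theta$-deformed Bures ensemble}\label{sec:B}

The argument for \eqref{pdfB} is the same, with \eqref{schur} in place of \eqref{cauchy}. Write $S(v_1,\dots,v_n)=\prod_{j<k}\sigma(v_j,v_k)$.

\subsection{The partition function}

\begin{lemma}\label{lem:ZB}
For complex $c_1,\dots,c_N$ with positive real parts,
\begin{equation}\label{ZB}
Z^B(\mathbf c):=\int_{\mathbb R_+^N}S(x_1,\dots,x_N)\prod_{j=1}^Nx_j^{c_j-1}e^{-x_j}\,dx_j=S(c_1,\dots,c_N)\prod_{j=1}^N\Gamma(c_j).
\end{equation}
\end{lemma}

\begin{proof}
The integral converges absolutely because $|S|\le1$ on $\mathbb R_+^N$. Two applications of \eqref{moment} give
\[
\int_{\mathbb R_+^2}\sigma(x,y)\,x^{c_j-1}y^{c_k-1}e^{-x-y}\,dx\,dy=\Gamma(c_j)\Gamma(c_k)\,\sigma(c_j,c_k).
\]
For $N$ even, expand $S$ over pairings by \eqref{schur}, integrate pair by pair, and use \eqref{schur} again. For $N$ odd, do the same with $S(x_1,\dots,x_N)=S(0,x_1,\dots,x_N)$. The variable paired with $0$ contributes $\Gamma(c_j)=\Gamma(c_j)\sigma(0,c_j)$.
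\end{proof}

\subsection{Correlation functions and the hard edge limit}

For the rest of this section the notation of Section \ref{sec:C} is used with $b=a+1$. Then $b_j=a_j+1$ and
\begin{equation}\label{RB}
R^*(\eta)=\prod_{l=1}^N\frac{b_l+\eta}{b_l-\eta},\qquad R(\xi)=R^*(\xi+1),\qquad A_j=A_j^*=2b_j\prod_{l\ne j}\frac{b_l+b_j}{b_l-b_j}.
\end{equation}

\begin{proposition}\label{prop:B}
For $N$ of either parity, the correlation functions of \eqref{pdfB} are
\begin{equation}\label{rhoB}
\rho_n(x_1,\dots,x_n)=\frac1{2^nx_1\cdots x_n}\,\Pf\begin{bmatrix}M_{11}(x_j,x_k)&M_{10}(x_j,x_k)\\M_{01}(x_j,x_k)&M_{00}(x_j,x_k)\end{bmatrix}_{j,k=1}^n ,
\end{equation}
where the matrix consists of $2\times2$ blocks and
\begin{equation}\label{ML}
M_{pq}(x,y)=(-1)^q\,y\,L_{qp}(y,x)-(-1)^p\,x\,L_{pq}(x,y).
\end{equation}
\end{proposition}

\begin{proof}
Summing the integrand of $Z^B(\mathbf b)$ over all permutations of the variables gives \eqref{pdfB}. Hence $\rho_n=\sum_JW_J/Z^B(\mathbf b)$, summed over all $n$-tuples of distinct indices. Replace the exponent $\eta_\mu=b_{j_\mu}$ by $-\zeta_\mu$, with $\zeta_\mu$ on the line of $m_1^*$. The new exponents have real part $b-\epsilon>0$, so \eqref{ZB} applies and decays exponentially. Each $W_J$ is continuous because $S$ is bounded and continuous. Thus \eqref{mellin} holds, and the power of $x_\mu$ in it is $x_\mu^{\zeta_\mu+\eta_\mu-1}$.

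By \eqref{ZB} and \eqref{RB}, replacing the single exponent $\eta=b_j$ by $-\zeta$ multiplies $Z^B$ by
\[
\frac{\Gamma(-\zeta)}{\Gamma(b_j)}\prod_{l\ne j}\frac{\sigma(-\zeta,b_l)}{\sigma(b_j,b_l)}=\frac12\cdot\frac{A_j^*}{\Gamma(b_j+1)}\cdot\Gamma(-\zeta)R^*(\zeta)\cdot\sigma(\zeta,\eta).
\]
Changing the sign of one argument of $\sigma$ turns it into its reciprocal, so
\[
\chi_{\mu\nu}=\frac{\sigma(\eta_\mu,\eta_\nu)\,\sigma(-\zeta_\mu,-\zeta_\nu)}{\sigma(-\zeta_\mu,\eta_\nu)\,\sigma(\eta_\mu,-\zeta_\nu)}=\sigma(\zeta_\mu,\zeta_\nu)\,\sigma(\zeta_\mu,\eta_\nu)\,\sigma(\eta_\mu,\zeta_\nu)\,\sigma(\eta_\mu,\eta_\nu).
\]
The factors $\sigma$ in \eqref{ratio} therefore multiply to $S(\zeta_1,\eta_1,\dots,\zeta_n,\eta_n)$. This vanishes when two of the $\eta_\mu$ coincide, so the indices need no longer be distinct, and
\[
\rho_n=\frac1{2^nx_1\cdots x_n}\int S(\zeta_1,\eta_1,\dots,\zeta_n,\eta_n)\prod_{\mu=1}^nx_\mu^{\zeta_\mu+\eta_\mu}\,dm_1^*(\zeta_\mu)\,dm_0^*(\eta_\mu).
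\]
Expand $S$ by \eqref{schur} and integrate pair by pair. The result is \eqref{rhoB} with
\begin{equation}\label{M}
M_{pq}(x,y)=\iint\frac{w-v}{w+v}\,x^vy^w\,dm_p^*(v)\,dm_q^*(w).
\end{equation}

Finally, put $v=\xi+1$. By \eqref{RB} and the functional equation of the gamma function, $v\,dm_p^*(v)=(-1)^p\,dm_p(\xi)$. The part of \eqref{M} with numerator $v$ is therefore
\[
\iint\frac{v}{w+v}\,x^vy^w\,dm_p^*(v)\,dm_q^*(w)=(-1)^p\,x\,L_{pq}(x,y).
\]
In the same way the part with numerator $w$ is $(-1)^q\,y\,L_{qp}(y,x)$. This proves \eqref{ML}.
\end{proof}

\begin{corollary}\label{cor:B}
With $\alpha=2(a+1)/\theta-1$,
\begin{equation}\label{MH}
\begin{aligned}
M_{pq}(x,y)=pq\,\frac{y-x}{y+x}+\theta(xy)^{a+1}\int_0^1t^\alpha\Big(&(-1)^q\,G^{(p)}_{N,a+1}(tx^\theta)\,G^{(q)}_{N,a}(ty^\theta)\\
&-(-1)^p\,G^{(p)}_{N,a}(tx^\theta)\,G^{(q)}_{N,a+1}(ty^\theta)\Big)\,dt .
\end{aligned}
\end{equation}
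Let $M^\infty_{pq}$ be the right-hand side with $N=\infty$, and let $\lambda=N^{2/\theta}$. Then $M_{pq}(x/\lambda,y/\lambda)\to M^\infty_{pq}(x,y)$ and
\[
\lim_{N\to\infty}\lambda^{-n}\rho_n\Big(\frac{x_1}\lambda,\dots,\frac{x_n}\lambda\Big)=\frac1{2^nx_1\cdots x_n}\,\Pf\begin{bmatrix}M^\infty_{11}(x_j,x_k)&M^\infty_{10}(x_j,x_k)\\M^\infty_{01}(x_j,x_k)&M^\infty_{00}(x_j,x_k)\end{bmatrix}_{j,k=1}^n ,
\]
locally uniformly for positive arguments.
\end{corollary}

\begin{proof}
Insert Proposition \ref{prop:H} and Corollary \ref{cor:C} in \eqref{ML}.
\end{proof}

\begin{remark}\label{rem:B}
In \cite{FL} the result is written in terms of $\hat K_{00}=K_{00}$ and
\[
\hat K_{01}=y^ae^{-y}K_{01},\qquad \hat K_{10}=x^be^{-x}K_{10},\qquad \hat K_{11}=x^by^ae^{-x-y}K_{11},
\]
all evaluated at $(x,y)$. Put $\Delta K_{pp}(x,y)=\hat K_{pp}(x,y)-\hat K_{pp}(y,x)$ and $\Sigma(x,y)=\hat K_{01}(y,x)+\hat K_{10}(x,y)$. By Proposition \ref{prop:CD},
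\[
M_{11}=(xy)^{-a}\Delta K_{11}(x,y),\qquad M_{10}=x^{-a}y^{a+1}\,\Sigma(x,y),\qquad M_{00}=(xy)^{a+1}\Delta K_{00}(y,x).
\]
Taking the powers out of the Pfaffian cancels $x_1\cdots x_n$ in \eqref{rhoB}, and leaves
\[
\rho_n=2^{-n}\,\Pf\begin{bmatrix}\Delta K_{11}(x_j,x_k)&\Sigma(x_j,x_k)\\-\Sigma(x_k,x_j)&\Delta K_{00}(x_k,x_j)\end{bmatrix}_{j,k=1}^n .
\]
Regrouping into four $n\times n$ blocks produces the sign $(-1)^{n(n-1)/2}$ of \cite[Prop.~3.9]{FL}. The arguments in the off-diagonal blocks printed there should be ordered as above. The additional factor $N!/(N^n(N-n)!)$ printed there, which tends to $1$, is absent when $\rho_n$ is normalised as in the Introduction. The explicit limiting kernels in \cite[Prop.~3.10]{FL} should be read from \eqref{MH}. In particular, the two $G$-functions in each product have parameters $a$ and $a+1$, and the term $(y-x)/(y+x)$ survives the limit.
\end{remark}

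\section{Conclusion and discussion}

Lemmas \ref{lem:ZC} and \ref{lem:ZB} say that integration against gamma densities sends a Cauchy determinant in the eigenvalues to a Cauchy determinant in the exponents, and a Schur Pfaffian to a Schur Pfaffian. We have seen that this alone determines all correlations of both models. In the exponent variables, the link between the two sets of kernels is the splitting of the numerator $w-v$ in \eqref{M}. The parity of $N$ plays no role after Lemma \ref{lem:ZB}. The relation $Z^B(\mathbf b)^2=2^NZ^C(\mathbf a,\mathbf b)$ for $b_j=a_j+1$, known from \cite{BGS09,FL}, was not needed, but can be read off from \eqref{ZCprod} and \eqref{ZB}.

The arithmetic progression of the exponents was used only to write $R$ as a ratio of gamma functions. Propositions \ref{prop:C} and \ref{prop:B} therefore hold, with the same proofs, when $\prod_jx_j^a\prod_{j<k}(x_k^\theta-x_j^\theta)$ is replaced by $\det[x_j^{a_k}]$ for any $a=a_1<\dots<a_N$, and likewise in the $y$-variables (with $b_j=a_j+1$ in the Bures case). The Laguerre weight, by contrast, is essential to the product formulas. For general weights one still needs a structure theorem such as that of \cite{Ra00}.

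\begin{thebibliography}{99}

\bibitem{Ag15}
A.~Aggarwal, \emph{Correlation functions of the Schur process through Macdonald difference operators}, J. Combin. Theory Ser. A \textbf{131} (2015), 88--118.

\bibitem{BGS09}
M.~Bertola, M.~Gekhtman and J.~Szmigielski, \emph{The Cauchy two-matrix model}, Commun. Math. Phys. \textbf{287} (2009), 983--1014.

\bibitem{BGS14}
M.~Bertola, M.~Gekhtman and J.~Szmigielski, \emph{Cauchy--Laguerre two-matrix model and the Meijer-G random point field}, Commun. Math. Phys. \textbf{326} (2014), 111--144.

\bibitem{Bo98}
A.~Borodin, \emph{Biorthogonal ensembles}, Nucl. Phys. B \textbf{536} (1998), 704--732.

\bibitem{BC14}
A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014), 225--400.

\bibitem{BH97}
E.~Br\'ezin and S.~Hikami, \emph{Extension of level-spacing universality}, Phys. Rev. E \textbf{56} (1997), 264--269.

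\bibitem{CZ26}
T.~Claeys and J.~Zhang, \emph{Biorthogonal ensembles of derivative type}, arXiv:2601.18427.

\bibitem{FK16}
P.~J. Forrester and M.~Kieburg, \emph{Relating the Bures measure to the Cauchy two-matrix model}, Commun. Math. Phys. \textbf{342} (2016), 151--187.

\bibitem{FL}
P.~J. Forrester and S.-H. Li, \emph{Fox H-kernel and $\theta$-deformation of the Cauchy two-matrix model and Bures ensemble}, Int. Math. Res. Not. (2021); arXiv:1811.03183.

\bibitem{Fox61}
C.~Fox, \emph{The G and H functions as symmetrical Fourier kernels}, Trans. Amer. Math. Soc. \textbf{98} (1961), 395--429.

\bibitem{Gh19}
P.~Ghosal, \emph{Correlation functions of the Pfaffian Schur process using Macdonald difference operators}, SIGMA \textbf{15} (2019), 092.

\bibitem{IOTZ06}
M.~Ishikawa, S.~Okada, H.~Tagawa and J.~Zeng, \emph{Generalizations of Cauchy's determinant and Schur's Pfaffian}, Adv. in Appl. Math. \textbf{36} (2006), 251--287.

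\bibitem{KG10a}
M.~Kieburg and T.~Guhr, \emph{Derivation of determinantal structures for random matrix ensembles in a new way}, J. Phys. A \textbf{43} (2010), 075201.

\bibitem{KG10b}
M.~Kieburg and T.~Guhr, \emph{A new approach to derive Pfaffian structures for random matrix ensembles}, J. Phys. A \textbf{43} (2010), 135204.

\bibitem{Ma05}
S.~Matsumoto, \emph{$\alpha$-Pfaffian, pfaffian point process and shifted Schur measure}, Linear Algebra Appl. \textbf{403} (2005), 369--398.

\bibitem{Mu95}
K.~A. Muttalib, \emph{Random matrix models with additional interactions}, J. Phys. A \textbf{28} (1995), L159--L164.

\bibitem{Ra00}
E.~M. Rains, \emph{Correlation functions for symmetrized increasing subsequences}, arXiv:math/0006097.

\bibitem{WHW26}
Linfeng Wei, Y.~Huang and Lu Wei, \emph{Spectral moments of Bures--Hall ensemble and applications to entanglement entropy}, arXiv:2602.00955.

\bibitem{WW23}
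Lu Wei and N.~S. Witte, \emph{Quantum interpolating ensemble: bi-orthogonal polynomials and average entropies}, Random Matrices Theory Appl. \textbf{12} (2023), 2250055.

\end{thebibliography}

\end{document}
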